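\documentclass[a4paper, 10pt, twoside, notitlepage]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\intd}{\,\mathrm{d}}

\title[A Short Proof of Four-Well Rigidity]{A Short Proof of Rigidity for the Cubic-to-Trigonal Four-Well Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
R\"uland and Simon proved that periodic stress-free configurations of the geometrically linear cubic-to-trigonal phase transformation are simple laminates or crossing twins. We give a short proof of their theorem, which also shows that it holds on the whole space without periodicity. The main observation is that second differences of the displacement solve a homogeneous transport equation.
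\end{abstract}

\section{Introduction}

When a shape-memory alloy is cooled, its lattice loses symmetry and several variants of martensite appear. These can fit together without stress only in special patterns, and a basic task of the variational theory \cite{BJ92,B03} is to list those patterns.

This note concerns the cubic-to-trigonal transformation in geometrically linear elasticity. A displacement $u$ is \emph{exactly stress-free} if its strain $e=e(u):=\frac12(\nabla u+(\nabla u)^t)$ satisfies
\begin{align}
\label{eq:incl}
e(u)\in K:=\left\{
\begin{pmatrix} d_1 & c & b\\ c & d_2 & a\\ b & a & d_3\end{pmatrix}
:\ a,b,c\in\{-1,1\},\ abc=1\right\}
\quad\text{a.e.},
\end{align}
where $d_1,d_2,d_3\in\R$ are fixed. The four elements of $K$ are the wells $e^{(1)},\dots,e^{(4)}$ of \cite{RS23}. Besides \emph{simple laminates}, whose strain varies in one direction, the inclusion admits \emph{crossing twins}, in which zig-zag bands run across an outer laminate. R\"uland and Simon \cite{RS23} showed that there are no other solutions with periodic strain.

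\subsection{The main result}

We prove their classification in the following form.

\begin{thm}
\label{thm:main}
Let $u\in W^{1,1}_{loc}(\R^3;\R^3)$ solve \eqref{eq:incl} in $\R^3$, and write $e=e(u)$.
\begin{itemize}
\item[(i)] We have $\p_j e=0$ for some $j\in\{1,2,3\}$.
\item[(ii)] If $\p_2e=0$, then $e_{13}=f_1(x_1)$ a.e.\ or $e_{13}=f_3(x_3)$ a.e., for a measurable function $f_1$ or $f_3$ with values in $\{-1,1\}$.
\item[(iii)] If $\p_2e=0$ and $e_{13}=f_3(x_3)$, regard $e$ as a function of $(x_1,x_3)$ and put
\[
F_3(s):=\int_0^s f_3(r)\intd r,\qquad \Phi(s,t):=(t-F_3(s),s).
\]
Then there is a measurable $g:\R\to\{-1,1\}$ such that for a.e.\ $(s,t)\in\R^2$
\[
(e_{12}\circ\Phi)(s,t)=g(t),\qquad (e_{23}\circ\Phi)(s,t)=f_3(s)g(t).
\]
\end{itemize}
\end{thm}

\begin{rmk}
Permuting simultaneously the coordinates and the components of $u$ preserves \eqref{eq:incl}, up to the order of the $d_i$. This covers the cases omitted from (ii) and (iii), and it is what we mean by symmetry below. Conversely, all measurable $f_3,g:\R\to\{-1,1\}$ occur in (iii): if $G$ is a primitive of $g$, take
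\[
u(x)=\big(d_1x_1+2F_3(x_3),\ d_2x_2+2G(x_1+F_3(x_3)),\ d_3x_3\big).
\]
\end{rmk}

\subsection{Relation to the periodic setting}

A periodic symmetrized gradient on a torus $\T^3=\T_1\times\T_2\times\T_3$, with arbitrary side lengths, is the periodic strain of a displacement on $\R^3$. Theorem \ref{thm:main} applies to it, and the function $f_1$ or $f_3$ in (ii) is periodic because it agrees with $e_{13}$. This is \cite[Theorem 1]{RS23}. We assume nothing about the behaviour of $u$ at infinity.

\subsection{Main ideas}

The difficulty lies in (i). On almost every plane $\{x_i=t\}$ the entry $e_{jk}$ is independent of $x_j$ or of $x_k$, but the choice could vary with $t$. Suppose that $e_{23}$ is independent of $x_2$ on a set of planes $\{x_1=t\}$ of positive measure, and take second differences in $x_2$. The second difference of $u_3$ vanishes on these planes, and hence so does its \emph{full} gradient, almost everywhere. The relation $e_{13}=e_{23}e_{12}$ then becomes a homogeneous transport equation for the second difference of $u_1$. As $u_1-d_1x_1$ does not depend on $x_1$, this equation holds in all of space. It yields a criterion for $\p_2e=0$, and its permutations cover everything except one cyclic configuration, which is settled in a few lines.

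The argument works directly with the displacement. It replaces the integration of the Saint-Venant system, the identities for planar averages, the construction of periodic potentials and the successive case distinctions in \cite[Sections 2 and 3]{RS23}.

\subsection{Relation to the literature}

For the cubic-to-tetragonal transformation, Dolzmann and M\"uller \cite{DM95} showed that stress-free strains are locally simple laminates. Playing a sum of one-dimensional functions against the discreteness of the wells, as in Lemma \ref{lem:planes}, is a standard device from this line of work. R\"uland \cite{R16a,R16b} classified the solutions of \eqref{eq:incl} whose strain is assumed to depend on only two coordinates. Parts (ii) and (iii) and the map $\Phi$ are due to her; see \cite[Theorem 1]{R16a}. We reprove them to keep the note self-contained.

The closest work is \cite{RS23}, which we cite in the numbering of the arXiv version. From it we take the dichotomy on planes and the idea of reading the product relation on suitable planes as a transport equation. First differences of a potential are also used there, at the end of Section 3. What is added here is the treatment of second differences in Lemma \ref{lem:criterion}, the resulting proof of Proposition \ref{prop:2D}, and the removal of periodicity. No result of the papers above enters the proofs.

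\subsection{Outline of the article}

Section \ref{sec:first} contains two elementary lemmas. In Section \ref{sec:refined} we show that the strain is two-dimensional, and Section \ref{sec:proof} completes the proof of Theorem \ref{thm:main}.

\section{First Structure Results: Planes and Characteristics}
\label{sec:first}

From now on $u$ is as in Theorem \ref{thm:main} and $\{i,j,k\}=\{1,2,3\}$. Set
\[
v(x):=\tfrac12\big(u(x)-(d_1x_1,d_2x_2,d_3x_3)\big).
\]
Then \eqref{eq:incl} reads
\begin{align}
\label{eq:v}
\p_iv_i=0,\qquad e_{jk}=\p_jv_k+\p_kv_j\in\{-1,1\},\qquad e_{jk}=e_{ij}e_{ik}.
\end{align}
In particular, $v_i$ is a $W^{1,1}_{loc}$ function of $(x_j,x_k)$ alone. We fix a Borel representative of $e$ and define
\[
S_{ij}:=\big\{t\in\R:\ \text{on the plane }\{x_i=t\},\ e_{jk}\text{ agrees a.e.\ with a function of }x_k\big\}.
\]
Thus $S_{ij}$ records the planes on which $e_{jk}$ does not depend on $x_j$. These sets are measurable by Fubini's theorem.

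\begin{lem}
\label{lem:planes}
The set $S_{ij}\cup S_{ik}$ has full measure in $\R$.
\end{lem}

\begin{proof}
By \eqref{eq:v}, on almost every plane $\{x_i=t\}$ we have $e_{jk}=p(x_j)+q(x_k)\in\{-1,1\}$ a.e., where $p$ and $q$ are the restrictions of $\p_jv_k$ and $\p_kv_j$. If neither $p$ nor $q$ were a.e.\ constant, the quadruples $(y,y',z,z')$ with $p(y)<p(y')$ and $q(z)<q(z')$ would have positive measure. For almost all of them,
\[
p(y)+q(z)<p(y')+q(z)<p(y')+q(z')
\]
would be three distinct elements of $\{-1,1\}$. Hence $p$ or $q$ is constant, that is, $t\in S_{ij}\cup S_{ik}$.
\end{proof}

The second lemma is the method of characteristics. It will be used for both (i) and (iii).

\begin{lem}
\label{lem:transport}
Let $f\in L^\infty(\R)$ and $F(s):=\int_0^sf(r)\intd r$. If $w=w(y,s)\in L^\infty(\R^2)$ solves $\p_sw=\p_y(f(s)w)$ in distributions, then $w(y,s)=g(y+F(s))$ a.e.\ for some $g\in L^\infty(\R)$.
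\end{lem}

\begin{proof}
By mollification, compactly supported Lipschitz functions are admissible test functions. Test with $\psi(y+F(s))\eta(s)$, where $\psi,\eta\in C_c^\infty(\R)$. The terms containing $\psi'$ cancel, and substituting $t=y+F(s)$ gives
\[
\iint w(t-F(s),s)\,\psi(t)\,\eta'(s)\intd t\intd s=0.
\]
So $w(t-F(s),s)$ is independent of $s$.
\end{proof}

\section{An Analysis of Second Differences}
\label{sec:refined}

We now give two conditions under which the strain is independent of $x_2$. The proof uses the following textbook fact \cite[Lemma 7.7]{GT01}:
\begin{align}
\label{eq:zero}
\text{if } w\in W^{1,1}_{loc}(\R^3), \text{ then } \nabla w=0 \text{ a.e.\ on } \{w=0\}.
\end{align}

\begin{lem}
\label{lem:criterion}
Each of the following conditions implies $\p_2e=0$:
\begin{itemize}
\item[(a)] $S_{32}$ and $S_{12}$ have positive measure;
\item[(b)] $S_{32}$ and $S_{21}$ have full measure.
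\end{itemize}
\end{lem}

\begin{proof}
\emph{Step 1: Reduction to second differences.}
For $h>0$ let
\[
D_hw(x):=w(x_1,x_2+h,x_3)-2w(x)+w(x_1,x_2-h,x_3),
\]
and put $U:=D_hv_1$ and $W:=D_hv_3$. These are $W^{1,1}_{loc}$ functions with $U=U(x_2,x_3)$ and $W=W(x_1,x_2)$. Since $D_hv_2=0$, \eqref{eq:v} gives
\begin{align}
\label{eq:diff}
D_he_{12}=\p_2U,\qquad D_he_{13}=\p_3U+\p_1W.
\end{align}
Moreover, $\p_2v_1$ differs from $e_{12}$ by $\p_1v_2$, which is independent of $x_2$. Therefore
\[
U=\int_0^h\big(e_{12}(x_1,x_2+r,x_3)-e_{12}(x_1,x_2-r,x_3)\big)\intd r\quad\text{a.e.},
\]
and the same formula with $e_{23}$ represents $W$. It follows that, almost everywhere,
\begin{align}
\label{eq:UW}
|U|,|W|\le 2h,\qquad U=0\ \text{ on }\{x_3\in S_{32}\},\qquad W=0\ \text{ on }\{x_1\in S_{12}\}.
\end{align}

It suffices to show that $U=0$ and $\p_1W=0$ for every $h>0$. Indeed, \eqref{eq:diff} then gives $D_he_{12}=D_he_{13}=0$. If one of three signs is the mean of the other two, all three are equal. So $e_{12}$ and $e_{13}$ are invariant under all translations in $x_2$, and so is their product $e_{23}$.

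\smallskip
\emph{Step 2: Condition (a).}
On the set $\{x_1\in S_{12}\}$ we have $\p_1W=0$ a.e.\ by \eqref{eq:UW} and \eqref{eq:zero}. On the same set $e_{23}$ is independent of $x_2$, so that \eqref{eq:diff} yields
\[
\p_3U=D_he_{13}=D_h(e_{23}e_{12})=e_{23}\,D_he_{12}=e_{23}\,\p_2U
\quad\text{a.e.\ on }\{x_1\in S_{12}\}.
\]
As $|S_{12}|>0$, we can choose $t\in S_{12}$ such that $\p_3U=e_{23}\,\p_2U$ holds a.e.\ on the plane $\{x_1=t\}$. On this plane $e_{23}=f(x_3)$ for a bounded function $f$. Since $U$ does not depend on $x_1$, we obtain
\[
\p_3U=f(x_3)\,\p_2U\quad\text{in }\R^2,
\]
and Lemma \ref{lem:transport} gives $U=g(x_2+F(x_3))$. By \eqref{eq:UW} and $|S_{32}|>0$, there is an $x_3$ for which $g(\,\cdot+F(x_3))=U(\cdot,x_3)=0$ a.e. Hence $g=0$ and $U=0$. Exchanging the indices $1$ and $3$ preserves (a) and gives $W=0$.

\smallskip
\emph{Step 3: Condition (b).}
As $S_{32}$ has full measure, $U=0$ by \eqref{eq:UW}. As $S_{21}$ has full measure, $e_{13}$ is independent of $x_1$, and hence so is $\p_1W=D_he_{13}$. Thus $W$ is affine in $x_1$. It is also bounded, so $\p_1W=0$.
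\end{proof}

Up to symmetry, one of the two conditions is always met.

\begin{prop}
\label{prop:2D}
There is $j\in\{1,2,3\}$ with $\p_je=0$.
\end{prop}

\begin{proof}
If $S_{ij}$ and $S_{kj}$ both have positive measure for some $j$, then $\p_je=0$ by Lemma \ref{lem:criterion}(a) and symmetry. So assume that
\begin{align}
\label{eq:null}
\text{for every $j$, at least one of the sets $S_{ij}$ and $S_{kj}$ is null.}
\end{align}
After exchanging the indices $1$ and $3$ if necessary, $S_{12}$ is null. We apply Lemma \ref{lem:planes} and \eqref{eq:null} alternately, writing ``full'' for ``of full measure'':
\[
S_{12}\text{ null}\ \Rightarrow\ S_{13}\text{ full}\ \Rightarrow\ S_{23}\text{ null}\ \Rightarrow\ S_{21}\text{ full}\ \Rightarrow\ S_{31}\text{ null}\ \Rightarrow\ S_{32}\text{ full}.
\]
Now Lemma \ref{lem:criterion}(b) applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

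It remains to identify the two-dimensional solutions.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) is Proposition \ref{prop:2D}. Suppose that $\p_2e=0$. Then $e_{13}$ restricts to the same function of $(x_1,x_3)$ on almost all planes $\{x_2=t\}$, and Lemma \ref{lem:planes} with $i=2$ gives (ii).

For (iii), consider the distribution $\kappa:=\p_3e_{12}-\p_1e_{23}$. By \eqref{eq:v},
\[
\kappa=\p_2\p_3v_1-\p_1\p_2v_3,\qquad 0=\p_2e_{13}=\p_2\p_3v_1+\p_1\p_2v_3 .
\]
Hence $\kappa=2\p_2\p_3v_1=-2\p_1\p_2v_3$, which shows that $\p_1\kappa=\p_3\kappa=0$. Also $\p_2\kappa=0$ because $\p_2e=0$, so $\kappa$ is a constant. Test its definition with $R^{-3}\eta(x/R)$, where $\eta\in C_c^\infty(\R^3)$ has integral one. Since $e$ is bounded, we get $|\kappa|\le C/R$ for all $R>0$, and thus $\kappa=0$.

As $e_{23}=e_{13}e_{12}=f_3(x_3)e_{12}$, this means that
\[
\p_3e_{12}=\p_1\big(f_3(x_3)e_{12}\big).
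\]
Lemma \ref{lem:transport} yields $e_{12}=g(x_1+F_3(x_3))$, where necessarily $g\in\{-1,1\}$ a.e. Consequently $e_{23}=f_3(x_3)\,g(x_1+F_3(x_3))$. Composing both identities with the measure-preserving map $\Phi$ proves (iii).
\end{proof}

\end{document}
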